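\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\textsf{R}}
\newcommand{\W}{\textsf{SW}}
\newcommand{\CS}{\textsf{CS}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Optimal Price Discrimination with Private Budgets\\ and Partially Ordered Requirements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An intermediary who knows a buyer's type can signal it selectively to a revenue-maximizing seller. A signaling scheme is \emph{buyer optimal} if trade is efficient and the seller earns no more than without signaling. Ko and Munagala proved that such schemes exist for finitely supported priors when the buyer has a private deadline or a public budget. They conjectured the same for private budgets under ex-post individual rationality (IR).

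We prove this conjecture in a stronger form. The buyer may have a private budget together with any number of private all-or-nothing requirements, such as a deadline, an amount and a bundle, and the prior may be any distribution with finite mean value. For a prior on $n$ types, the scheme has at most $n$ signals and is computable in polynomial time.

Under interim IR, buyer optimal schemes need not exist. We show that half of the benchmark consumer surplus is always attainable, which is the best possible constant. Finally, for a class of valuations in which a partly met requirement has partial value, we determine exactly which type spaces admit a buyer optimal scheme for every prior.
\end{abstract}

\section{Introduction}

In bilateral trade, a seller who knows only the distribution of a buyer's type runs the auction that maximizes expected revenue. This auction usually withholds the item from some buyers who value it, and so part of the social welfare is lost.

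\medskip\noindent{\bf Price Discrimination via an Intermediary.}
Suppose an intermediary sees the type and sends the seller a signal about it. The seller is free to disregard the signal, so consumer surplus can never exceed the maximum welfare minus the original revenue. Bergemann, Brooks and Morris~\cite{BBM} showed that this benchmark is attained when the type is a single value. Ko and Munagala~\cite{KM} showed that it is also attained in two settings with randomized optimal auctions: a public budget, and the FedEx problem, in which the buyer has a private deadline. They further showed that with private budgets and interim IR, no scheme can guarantee more than half of it.

Their analysis rests on a structural description of the optimal auction, and it needs a prior of finite support. They left three problems open. The first is their conjecture that the benchmark is attainable for private budgets under ex-post IR. The second is whether a constant fraction is attainable under interim IR. The third concerns larger type spaces, such as value, deadline and amount. All three are instances of one question:
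\begin{quote}
How much of the benchmark can signaling deliver when the optimal auction has no usable description?
\end{quote}

\subsection{Our Results}

Our main result (Theorem~\ref{thm:main}) is that the whole benchmark is attainable under ex-post IR for a buyer with a private value, a private budget, and a private requirement from a partially ordered set. The prior may be discrete or continuous, with arbitrary correlation. In every signal, a single posted price is optimal and every type accepts it. This proves the conjecture of~\cite{KM} and contains both of their positive results. If budgets never bind, we obtain the entire surplus triangle of~\cite{BBM} (Corollary~\ref{cor:triangle}). The theorem also survives if budgets can be over-reported (Proposition~\ref{prop:unverified}).

The proof describes the \emph{payments} that auctions can collect, and says nothing about the shape of the optimal auction. Each chain of types, in which every type can imitate its predecessor, gives one linear inequality on payments. The key step (Lemma~\ref{lem:converse}) is that these inequalities are sufficient as well as necessary. The dual of the resulting linear program is exactly the problem of splitting the prior into equal revenue signals on chains.

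\paragraph{A Tight Bound for Interim IR.}
We construct a scheme that leaves the seller's revenue unchanged and serves each type with probability at least $\min\{1,b/v\}$, where $v$ is the value and $b$ the budget. Either this scheme or full revelation attains half of the benchmark (Theorem~\ref{thm:interim}). This matches the bound of~\cite{KM} and settles their second problem.

\paragraph{Impossibility for Divisible Amounts.}
The main result answers the third problem positively when the required amount is all-or-nothing. If smaller amounts have proportional value, the answer is negative, already for three types. We derive this from a necessary and sufficient condition on triples of types (Theorem~\ref{thm:iff}).

\subsection{Related Work}

Our problem is an instance of Bayesian persuasion~\cite{KG}. Equal revenue signals, and the passage from finite to general priors by a limit, come from~\cite{BBM}. Our chains generalize the lower envelope signals of~\cite{KM}, whose results are, to our knowledge, the strongest known for deadlines and budgets.

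Haghpanah and Siegel~\cite{HS} study several products, one of which is best for all types. There the benchmark is attainable for all priors on a type space if and only if offering only that product is always optimal. Our settings lie outside their model, since a flexible buyer is served just as well by a lesser product. Other work treats quality with convex costs~\cite{BHW}, several buyers~\cite{ABMW}, and a privately known cost~\cite{DLTZ}. The last of these also computes segmentations through a flow program.

Optimal auctions have been studied for budgets~\cite{CG,CMM,DW}, deadlines~\cite{FGKK} and divisible amounts~\cite{DHP}. For partially ordered requirements, their menu complexity is unbounded even with three items~\cite{DGSSW}. Reading the dual of an auction program as a flow is standard~\cite{SV,CDW}. In particular, Sher and Vohra~\cite{SV} use it for a buyer whose ability to imitate other types is limited by evidence, a model close to ours without budgets. The maximum over chains in Lemma~\ref{lem:converse} is modeled on Rochet's path construction~\cite{Rochet}, with payments and allocations exchanging roles. Enforcing a budget report by occasionally charging a large payment is an idea from~\cite{CG}.

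\paragraph{Organization.}
Section~\ref{sec:prelim} sets up the model. Section~\ref{sec:main} proves the main result, Section~\ref{sec:interim} treats interim IR, and Section~\ref{sec:partial} treats partial values. The body works with finite priors. Appendix~\ref{app:general} passes to general priors, and Appendix~\ref{app:unverified} allows over-reporting.

\section{Preliminaries}\label{sec:prelim}

\subsection{Optimal Auctions with Budgets and Requirements}

A type is a triple $t=(v_t,b_t,d_t)$ in $\T=(0,\infty)\times(0,\infty]\times\mathbb{R}^k$, consisting of a value, a budget and a requirement. A \emph{service} is a vector in $\mathbb{R}^k$, and it costs the seller nothing. It is worth $v_t$ to type $t$ if it is coordinatewise at most $d_t$, and is worthless to her otherwise.

The FedEx problem has $k=1$ and $b_t=\infty$. A deadline with a required amount is $d_t=(\text{deadline},-\text{amount})$, and a required bundle is the negative of its indicator vector. Any finite partial order can be represented, by mapping each element to the indicator vector of the elements weakly below it.

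Following~\cite{KM}, the buyer cannot over-report her budget. We write
\[
s\preceq t \iff b_s\le b_t \text{ and } d_s\le d_t, \qquad\qquad c_t=\min\{v_t,b_t\}.
\]
The prior $\D$ is a Borel distribution on $\T$ with $\E[v]<\infty$. An \emph{auction} for $\D$ is a Borel map $t\mapsto(x_t,p_t)\in[0,1]\times[0,\infty)$, defined on a set of probability one. Here $x_t$ is the probability that $t$'s requirement is met and $p_t$ is her expected payment. It must satisfy
\begin{equation}
v_tx_t-p_t\ge v_tx_s-p_s \quad\text{whenever } s\preceq t, \tag{IC}
\end{equation}
and the constraints of one of two models:
\[
\text{\emph{ex-post IR:}}\quad p_t\le c_tx_t; \qquad\qquad
\text{\emph{interim IR:}}\quad p_t\le v_tx_t \ \text{ and }\ p_t\le b_t.
\]
The first says that the buyer pays only when served, and then pays at most $c_t$. The second allows all-pay auctions.

Every mechanism obeys (IC), because a service that suits $s$ also suits each $t\succeq s$. Conversely, if report $s$ is only ever given the service $d_s$, then no other misreport is useful. An auction on a finite set extends to all of $\T$: each new type $t$ takes her favorite among $(0,0)$ and the options of the types $s\preceq t$. So it does not matter whether types of probability zero are included in the constraints.

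Let $\R(\D)$ be the supremum of $\E[p_t]$ over all auctions, and let $\W^*(\D)=\E[v]$.

\subsection{Price Discrimination}

A \emph{signaling scheme} $\Theta$ is a distribution over posteriors $\theta$, called signals, whose average is $\D$. Each signal comes with a measurably chosen revenue optimal auction; as in~\cite{BBM,KM}, the scheme resolves the seller's ties. We write $\R(\Theta)$, $\W(\Theta)$ and $\CS(\Theta)=\W(\Theta)-\R(\Theta)$ for the expected revenue, welfare and consumer surplus.

An auction for $\D$ is also an auction for almost every signal. Therefore $\R(\Theta)\ge\R(\D)$, and
\[
\CS(\Theta)\le \CS^*(\D):=\W^*(\D)-\R(\D).
\]
A scheme is \emph{buyer optimal} if equality holds. To \emph{post the price} $w$ is to offer the buyer the service of her choice for $w$.

\begin{example}
Ignore requirements, and let $(v,b)$ be $(1,1)$ or $(4,2)$ with equal probability. Under ex-post IR, posted prices earn at most $1$. The auction with options $(x,p)=(\frac23,\frac23)$ and $(1,2)$ earns $\frac43$. So the problem does not reduce to~\cite{BBM} by replacing each value with $\min\{v,b\}$.

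Now send the posterior $(\frac34,\frac14)$ with probability $\frac23$, and otherwise reveal the second type. The prices $1$ and $2$ are optimal for these two signals, by Lemma~\ref{lem:chain} below. The item always sells and the revenue is again $\frac43$, so this scheme is buyer optimal.
\end{example}

\section{Main Result: Signaling Scheme under Ex-post IR}\label{sec:main}

Let $\D$ have a finite support $S$ of size $n$. We regard measures and payments as vectors in $\mathbb{R}^S$, and write $\delta_t$ for the unit mass at $t$. The first three subsections apply to both IR models. Put $\beta_t=c_t$ under ex-post IR and $\beta_t=v_t$ under interim IR, so that every auction has $p_t\le\beta_tx_t$.

\subsection{Equal Revenue Chains}

\begin{definition}
A \emph{chain} is a sequence $C=(t_1,\dots,t_m)$ in $S$ with $t_1\preceq\dots\preceq t_m$ whose \emph{labels}
\[
z_1=\beta_{t_1},\qquad z_i=v_{t_i}\quad(2\le i\le m)
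\]
are strictly increasing. With $1/z_{m+1}=0$, define
\[
e_C=\sum_{i=1}^m\Big(\frac1{z_i}-\frac1{z_{i+1}}\Big)\delta_{t_i},\qquad \theta_C=z_1e_C .
\]
\end{definition}

There are finitely many chains, and each $\theta_C$ is a probability distribution. Under ex-post IR, the first type may have a high value and a low budget, since it is labeled by $c_{t_1}$. For any $\pi\in\mathbb{R}^S$, summation by parts gives
\begin{equation}\label{eq:parts}
e_C\cdot\pi=\sum_{i=1}^m\frac{\pi_{t_i}-\pi_{t_{i-1}}}{z_i},\qquad\text{where }\pi_{t_0}=0 .
\end{equation}

\subsection{Optimal Auction for Signals}

\begin{lemma}\label{lem:chain}
Every auction defined on the types of a chain $C$ has $e_C\cdot p\le1$. Hence $\R(\theta_C)\le z_1$. Under ex-post IR, every type of $C$ accepts the price $z_1$, and posting it is optimal for $\theta_C$.
\end{lemma}

\begin{proof}
We have $p_{t_1}/z_1\le x_{t_1}$. For $i\ge2$, (IC) gives $(p_{t_i}-p_{t_{i-1}})/z_i\le x_{t_i}-x_{t_{i-1}}$. Adding these and using~\eqref{eq:parts} yields $e_C\cdot p\le x_{t_m}\le1$. Under ex-post IR, $b_{t_i}\ge b_{t_1}\ge z_1$ and $v_{t_i}\ge z_1$ for all $i$, so the price $z_1$ earns $z_1$.
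\end{proof}

\subsection{Characterization of Collectable Payments}

We now show that the chain inequalities are the only obstruction. The last sentence of the lemma is needed only for general priors.

\begin{lemma}\label{lem:converse}
Let $\pi\in\mathbb{R}^S$ satisfy $e_C\cdot\pi\le1$ for every chain $C$. Under interim IR, assume also that $\pi_t\le b_t$ for all $t\in S$. Then there is an auction on $\T$ in which every $t\in S$ pays at least $\pi_t$. Moreover, a type $t'\in\T$ pays at least $\pi_t$ whenever $v_{t'}\ge v_t$ and $\{s\in S:s\preceq t'\}=\{s\in S:s\preceq t\}$.
\end{lemma}

\begin{proof}
Let $S^+=\{t\in S:\pi_t>0\}$. Call a chain \emph{rising} if $0<\pi_{t_1}<\dots<\pi_{t_m}$. For $t\in S^+$, let
\[
y_t=\max\{e_C\cdot\pi : C \text{ is a rising chain ending at } t\}.
\]
The one-element chain and the hypothesis give $\pi_t/\beta_t\le y_t\le1$. We claim that
\begin{equation}\label{eq:claim}
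y_t-y_s\ge\frac{\pi_t-\pi_s}{v_t}\qquad\text{for all } s,t\in S^+ \text{ with } s\preceq t \text{ and } \pi_s<\pi_t .
\end{equation}
Let $(t_1,\dots,t_m=s)$ attain $y_s$, and put $\Delta_i=\pi_{t_i}-\pi_{t_{i-1}}>0$. Let $j\ge0$ be the number of its labels that are smaller than $v_t$. Then $(t_1,\dots,t_j,t)$ is a rising chain. Its last label is $v_t$ if $j\ge1$, and is $\beta_t\le v_t$ if $j=0$. Since $z_i\ge v_t$ for $i>j$,
\[
y_t\ge\sum_{i\le j}\frac{\Delta_i}{z_i}+\frac{\pi_t-\pi_{t_j}}{v_t}
=\sum_{i\le j}\frac{\Delta_i}{z_i}+\sum_{i>j}\frac{\Delta_i}{v_t}+\frac{\pi_t-\pi_s}{v_t}
\ge y_s+\frac{\pi_t-\pi_s}{v_t}.
\]
This proves~\eqref{eq:claim}.

Now form a menu. For each $s\in S^+$, the option $(y_s,\pi_s)$ is \emph{open} to the types $t\succeq s$, and $(0,0)$ is open to everyone. Assign each type her best open option, breaking ties toward the higher payment. Transitivity of $\preceq$ gives (IC), and the option $(0,0)$ gives $p_t\le v_tx_t$. If $t$ takes the option of $s$, then $\pi_s\le c_sy_s\le b_ty_s$ under ex-post IR, and $\pi_s\le b_s\le b_t$ under interim IR. So this is an auction.

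By~\eqref{eq:claim} and $\pi_t\le v_ty_t$, a type $t\in S^+$ weakly prefers $(y_t,\pi_t)$ to every cheaper open option. She therefore pays at least $\pi_t$. Those cheaper options have smaller allocations, so the preference persists for a type $t'$ with a higher value and the same open options. For $t\notin S^+$ there is nothing to prove.
\end{proof}

By Lemmas~\ref{lem:chain} and~\ref{lem:converse}, $\R(\D)$ is the value of the linear program
\begin{equation}\label{eq:primal}
\max_{\pi\in\mathbb{R}^S}\ \D\cdot\pi\qquad\text{s.t.}\qquad e_C\cdot\pi\le1\ \ \forall C,\qquad \pi_t\le b_t\ \ \forall t\in B .
\end{equation}
Here $B=\emptyset$ under ex-post IR, and $B=\{t\in S:b_t<\infty\}$ under interim IR. By strong duality, $\R(\D)$ is also the value of
\begin{equation}\label{eq:dual}
\min_{\omega,\mu\ge0}\ \sum_C\omega_C+\sum_{t\in B}\mu_tb_t\qquad\text{s.t.}\qquad\sum_C\omega_Ce_C+\sum_{t\in B}\mu_t\delta_t=\D .
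\end{equation}

\begin{lemma}\label{lem:compute}
Program~\eqref{eq:dual} has an optimal solution with at most $n$ positive variables. For rational data, one can be found in polynomial time.
\end{lemma}

\begin{proof}
There are $n$ equality constraints, so any basic optimal solution will do. To compute one, build an acyclic graph on the nodes $(t,z)$ with $t\in S$ and $z\in\{\beta_t,v_t\}$. Join a source to every node $(t,\beta_t)$, and join every node to a sink of label $\infty$. Join $(s,z)$ to $(t,v_t)$ if $s\preceq t$ and $z<v_t$.

Chains are exactly the source--sink paths. An arc from $(s,z)$ to a node of label $z'$ contributes $(1/z-1/z')\delta_s$ to $e_C$. Thus~\eqref{eq:dual} is equivalent to a linear program over flows on $O(n^2)$ arcs. Solve that program and decompose the flow into $O(n^2)$ paths. Then find a basic optimal solution of~\eqref{eq:dual} restricted to these paths.
\end{proof}

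\subsection{Revenue Preservation}

\paragraph{Signaling Algorithm.}
Under ex-post IR, solve~\eqref{eq:dual} as in Lemma~\ref{lem:compute}. For each chain with $\omega_C>0$, send the signal $\theta_C$ with probability $\omega_C/z_1(C)$, and recommend the price $z_1(C)$.

\begin{theorem}[Buyer optimality under ex-post IR]\label{thm:main}
Under ex-post IR, every prior $\D$ on $\T$ with finite mean value has a signaling scheme $\Theta^*$ such that
\[
\W(\Theta^*)=\W^*(\D),\qquad \R(\Theta^*)=\R(\D),\qquad \CS(\Theta^*)=\CS^*(\D).
\]
In each signal the seller posts one price, and the buyer always accepts it. If $\D$ has $n$ types, then $\Theta^*$ has at most $n$ signals and can be computed in polynomial time.
\end{theorem}

\begin{proof}
Let $\D$ be finite. The constraint of~\eqref{eq:dual} says that the signals average to $\D$; in particular, their probabilities sum to one. By Lemma~\ref{lem:chain}, each recommended price is optimal and is always accepted. The total revenue is $\sum_C\omega_C=\R(\D)$. General priors are treated in Appendix~\ref{app:general}.
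\end{proof}

\begin{corollary}\label{cor:triangle}
Under ex-post IR, the revenues of efficient schemes form exactly the interval $[\R(\D),\E[c]]$. If $b\ge v$ almost surely, then the attainable pairs $(\CS,\R)$ are exactly those with $\CS\ge0$, $\R\ge\R(\D)$ and $\CS+\R\le\W^*(\D)$.
\end{corollary}

\begin{proof}
The stated bounds hold for every scheme, and the attainable set is convex because schemes can be mixed. Full revelation is efficient and earns $\E[c]$. Together with $\Theta^*$, this gives the first claim and two corners of the triangle.

For the third corner, let $b\ge v$, so that all labels are values. In $\theta_C$, recommend the price $z_m$ instead of $z_1$. It also earns $z_1$, and it leaves the buyer no surplus. Appendix~\ref{app:general} extends this to general priors.
\end{proof}

The ban on over-reporting can be lifted, as we prove in Appendix~\ref{app:unverified}.

\begin{proposition}\label{prop:unverified}
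Theorem~\ref{thm:main} remains true if the seller may use arbitrary ex-post IR lotteries over services and nonnegative payments, and the buyer may make any report whose payment never exceeds her true budget.
\end{proposition}

\section{Optimal Approximation under Interim IR}\label{sec:interim}

Under interim IR the first label of a chain is $v_{t_1}$, which may be unaffordable. We replace the posted price by an auction that serves each type as much as the budgets allow.

\begin{lemma}\label{lem:greedy}
Under interim IR, let $C$ be a chain with $\sum_te_C(t)\,b_t\ge1$, the sum being over the types of $C$. Then $\theta_C$ has an optimal auction with revenue $z_1$ in which $v_tx_t\ge c_t$ for every type, and no type prefers the option of any other type.
\end{lemma}

\begin{proof}
Index the types by $1,\dots,m$. Starting from $x_0=p_0=0$, set
\[
p_i=\min\{b_i,\ p_{i-1}+v_i(1-x_{i-1})\},\qquad x_i=x_{i-1}+\frac{p_i-p_{i-1}}{v_i}.
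\]
Budgets are nondecreasing along the chain, so by induction $p_{i-1}\le p_i\le b_i$ and $x_{i-1}\le x_i\le1$. Type $i$ gets utility $\sum_{l\le j}(v_i-v_l)(x_l-x_{l-1})$ from option $j$. This is maximized at $j=i$, where it is nonnegative. So we have an auction.

For each $i$, either $x_i=1$ or $p_i=b_i$. In the second case $v_ix_i\ge p_i=b_i$, so $v_ix_i\ge c_i$ in both cases.

By~\eqref{eq:parts}, $e_C\cdot p=x_m$. If $x_m<1$, then $p_i=b_i$ for all $i$, and the hypothesis gives $x_m\ge1$, a contradiction. Thus $e_C\cdot p=1$, and the auction is optimal by Lemma~\ref{lem:chain}.
\end{proof}

The quantity $\E[c]$ below is the optimal liquid welfare of~\cite{DP}.

\begin{theorem}[Tight approximation under interim IR]\label{thm:interim}
Under interim IR, every prior $\D$ on $\T$ with finite mean value has a scheme $\Theta$ with $\R(\Theta)=\R(\D)$ that serves each type with probability at least $\min\{1,b/v\}$. In particular, $\W(\Theta)\ge\E[c]$. Either $\Theta$ or full revelation has consumer surplus at least $\frac12\CS^*(\D)$. The constant $\frac12$ cannot be increased.
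\end{theorem}

\begin{proof}
Let $\D$ be finite; Appendix~\ref{app:general} handles the general case. Take optimal solutions $\pi$ of~\eqref{eq:primal} and $(\omega,\mu)$ of~\eqref{eq:dual}. Send $\theta_C$ with probability $\omega_C/z_1(C)$, and send $\delta_t$ with probability $\mu_t$.

We apply complementary slackness. If $\omega_C>0$, then $1=e_C\cdot\pi\le\sum_te_C(t)b_t$, and we recommend the auction of Lemma~\ref{lem:greedy}. If $\mu_t>0$, then $b_t=\pi_t\le v_t$, and we recommend the price $b_t$, which is optimal for $\delta_t$. The total revenue is the objective of~\eqref{eq:dual}, namely $\R(\D)$. Every type has $v_tx_t\ge c_t$, so
\[
\CS(\Theta)\ge\E[c]-\R(\D).
\]
Under full revelation, type $t$ buys at the price $c_t$, and the consumer surplus is $\W^*(\D)-\E[c]$. These two amounts sum to $\CS^*(\D)$, so one of the two schemes attains half of it.

Tightness is due to Ko and Munagala~\cite[Section 5]{KM}. We recall the limiting case of their instance, where $(v,b)$ is $(1,\frac12)$ or $(2,2)$ with equal probability. The price $2$ earns $1$, so $\R(\D)=1$ by Lemma~\ref{lem:chain}, and $\CS^*(\D)=\frac12$.

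Consider a signal with masses $g_1,g_2>0$. An optimal auction has $x_1=p_1\le\frac12$, $x_2=1$ and $p_2=2-p_1$. Its revenue is $2g_2+(g_1-g_2)p_1$ and its consumer surplus is $g_2p_1$. If $g_1<g_2$ then $p_1=0$, so the surplus is always at most $g_1/2$. The same bound holds for signals on a single type. Averaging over signals, every scheme has surplus at most $\frac14$.
\end{proof}

\section{Possibility and Impossibility with Partial Values}\label{sec:partial}

We now drop budgets and let an unmet requirement retain some value. Let $S$ be a finite set of types. Type $t$ has a value $V(t,o)\ge0$ for each of finitely many outcomes $o$, and the seller offers priced lotteries over outcomes or no trade. Let $v_t=\max_oV(t,o)>0$ be attained at $o_t$. We assume
\begin{equation}\label{eq:own}
V(r,o)\ge\frac{V(t,o)}{v_t}\,V(r,o_t)\qquad\text{for all types } r,t \text{ and outcomes } o.
\end{equation}
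This holds for all-or-nothing requirements. It also holds in the model of~\cite{DHP}, where $\ell$ units are worth $u\min\{\ell,q\}$ to type $(u,q)$ and $o_t$ consists of $q$ units. There it follows from concavity in $\ell$, and it persists if deadlines are added.

By~\eqref{eq:own}, the lottery of $t$ can be replaced by a lottery between $o_t$ and no trade that has the same value $y_t\in[0,v_t]$ to her. This makes it no more attractive to any other type. Writing $g(t,s)=V(t,o_s)/v_s$, the constraints become
\[
y_t-p_t\ge0,\qquad y_t-p_t\ge g(t,s)\,y_s-p_s\qquad\text{for all } s,t\in S.
\]
Moreover, \eqref{eq:own} gives $g(r,s)\ge g(r,t)g(t,s)$. Say that $t$ \emph{envies} $s$ if $g(t,s)>1$. This relation is transitive, and it implies $v_t>v_s$.

\begin{theorem}\label{thm:iff}
Assume~\eqref{eq:own}. Every prior on $S$ has a buyer optimal scheme if and only if
\begin{equation}\label{eq:triple}
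V(r,o_s)+v_t\le V(r,o_t)+V(t,o_s)\qquad\text{whenever $r$ envies $t$ and $t$ envies $s$.}
\end{equation}
\end{theorem}

\begin{proof}
In this proof, a chain is a sequence $(t_1,\dots,t_m)$ in which each type envies its predecessor. We abbreviate the index $t_i$ to $i$. Define $\lambda_{m+1}=0$, $\lambda_m=1$ and $\lambda_i=g(i+1,i)\lambda_{i+1}$ for $i<m$, and let $e_C=\sum_i(\lambda_i-\lambda_{i+1})\delta_{t_i}$. Every auction satisfies
\begin{equation}\label{eq:local}
p_1\le y_1,\qquad p_i-p_{i-1}\le y_i-g(i,i-1)\,y_{i-1}\quad(2\le i\le m).
\end{equation}
Multiplying by $\lambda_i$ and adding, with $p_0=0$, we get
\begin{equation}\label{eq:chain2}
e_C\cdot p=\sum_i\lambda_i(p_i-p_{i-1})\le y_m\le v_m .
\end{equation}
We have $e_C\cdot p=v_m$ exactly when $y_m=v_m$ and all of~\eqref{eq:local} is tight.

\medskip\noindent\emph{Decomposing the prior.}
Suppose $e_C\cdot\pi\le v_m$ for all chains. For $\pi_t>0$, let $y_t\in[\pi_t,v_t]$ be the maximum of $e_C\cdot\pi$ over rising chains ending at $t$, as in Lemma~\ref{lem:converse}. Let $0<\pi_s<\pi_t$, put $g=g(t,s)$, and take a rising chain attaining $y_s$, with increments $\Delta_i=\pi_i-\pi_{i-1}$.

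Let $j$ be the number of indices with $g\lambda_i>1$. If $j\ge1$, then $g(t,t_j)\ge g\lambda_j>1$. Hence $(t_1,\dots,t_j,t)$ is a rising chain, and its weight at $i\le j$ is $g(t,t_j)\lambda_i/\lambda_j\ge g\lambda_i$. Including the case $j=0$, we obtain
\[
y_t\ge\sum_{i\le j}g\lambda_i\Delta_i+\sum_{i>j}\Delta_i+\pi_t-\pi_s\ge g\,y_s+\pi_t-\pi_s .
\]
Offer each $o_s$ with probability $y_s/v_s$ at the price $\pi_s$, and break ties toward higher prices. By the last display, every $t$ pays at least $\pi_t$. Duality now gives $\D=\sum_C\omega_Ce_C$ with $\omega\ge0$ and $\sum_C\omega_C\,v_{m}(C)=\R(\D)$, where $v_m(C)$ is the value of the last type of $C$.

\medskip\noindent\emph{Sufficiency.}
It remains to find, on each chain, an efficient auction with $e_C\cdot p=v_m$. Set $y_i=v_i$ and make~\eqref{eq:local} tight, so that $p_1=v_1$ and $p_i-p_{i-1}=v_i-V(i,o_{i-1})\ge0$. Each type already has a favorite outcome, so none gains from a later option. Utilities start at zero and increase along the chain, by envy.

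Type $i$ is indifferent between options $i$ and $i-1$. For $j<i-1$, condition~\eqref{eq:triple} and induction on $i$ give
\[
V(i,o_j)-V(i,o_{i-1})\le V(i-1,o_j)-v_{i-1}\le p_j-p_{i-1},
\]
so option $j$ is no better for her. Thus the normalized measures $e_C$ form a buyer optimal scheme.

\medskip\noindent\emph{Necessity.}
Let the chain $C=(s,t,r)$ violate~\eqref{eq:triple}, and let $\D$ be proportional to $e_C$. Write $g_2=g(2,1)$ and $g_3=g(3,2)$. Setting $y_3=v_3$ and making~\eqref{eq:local} tight gives
\[
p_1=y_1,\qquad p_2=y_2-(g_2-1)y_1,\qquad p_3=p_2+v_3-g_3y_2 .
\]
We claim that the choices $(y_1,y_2)=(0,0)$, $(0,v_2)$ and $(\varepsilon,v_2)$ are all incentive compatible for small $\varepsilon>0$. The first only offers $o_3$ at the price $v_3$. In the other two, $p_3\ge p_2>v_1$, so no type gains from a later option. Also, type $3$ has utility at least $(g_3-1)v_2>0$, whereas option $1$ gives her $O(\varepsilon)$.

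By~\eqref{eq:chain2}, all three auctions are optimal for $\D$. In a scheme with revenue $\R(\D)$, each of them must then be optimal for almost every signal $\theta$. Their revenue on $\theta$ is
\[
\theta_3v_3+y_2\big(\theta_2-(g_3-1)\theta_3\big)+y_1\big(\theta_1-(g_2-1)(\theta_2+\theta_3)\big).
\]
So both brackets vanish, which forces $\theta=\D$.

A buyer optimal scheme would therefore give an efficient optimal auction for $\D$ itself. This auction has $y_i=v_i$ and~\eqref{eq:local} tight. Its constraint that type $3$ not imitate type $1$ is precisely~\eqref{eq:triple}, a contradiction.
\end{proof}

\begin{example}
For all-or-nothing requirements, \eqref{eq:triple} holds with equality. For divisible amounts, let $s,t,r$ be the types $(u,q)=(1,2),(3,1),(4,2)$. Then $V(t,o_s)=3>2=v_s$ and $V(r,o_t)=4>3=v_t$, while~\eqref{eq:triple} reads $8+3\le4+3$. Hence the prior $(\frac13,\frac16,\frac12)$ on these types has no buyer optimal scheme.
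\end{example}

\section{Conclusion}

With all-or-nothing requirements, the fraction of the benchmark that signaling can guarantee is exactly $1$ under ex-post IR and exactly $\frac12$ under interim IR. This establishes the separation between the two models that was suggested in~\cite{KM}. For partial values, we have determined when the benchmark is always attainable, but only for finite type spaces satisfying~\eqref{eq:own}. We leave open the best approximation ratio when~\eqref{eq:triple} fails, and a characterization that dispenses with~\eqref{eq:own}.

\appendix

\section{Extension to General Priors}\label{app:general}

For finite priors, we built three kinds of schemes with revenue $\R(\D)$. In each, the triples $(t,x_t,p_t)$ lie in a closed set $F$ that is convex for each fixed $t$:
\begin{itemize}
\item $F=\{x=1\}$ in Theorem~\ref{thm:main};
\item $F=\{p=vx\}$ in Corollary~\ref{cor:triangle}, where $b\ge v$;
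\item $F=\{vx\ge c\}$ in Theorem~\ref{thm:interim}.
\end{itemize}
Fix one of these cases. We show that a general prior also has a scheme with revenue $\R(\D)$ and outcomes in $F$.

\paragraph{Rounding the Prior.}
Let $K_n=\{t:1/n\le v_t\le n,\ b_t\ge1/n,\ \|d_t\|_\infty\le n\}$. On $K_n$, let $\rho_n$ round $v$ and the coordinates of $d$ down to multiples of $1/n$, and round $b$ down into $\{1/n,2/n,\dots,n\}\cup\{\infty\}$. For large $n$, let $\D_n$ be the law of $\rho_n(t)$ given $t\in K_n$.

Then $\D_n$ has finite support, $\D_n\to\D$ weakly, and $v$ is uniformly integrable under the $\D_n$. Rounding preserves each of the conditions $b\ge v$ and $b\le v$. The types $t$ and $\rho_n(t)$ have the same predecessors on the grid, and $t$ has the weakly higher value. So Lemma~\ref{lem:converse}, applied to optimal payments for $\D_n$, gives an auction for $\D$ with revenue at least $\D(K_n)\R(\D_n)$. Passing to a subsequence, we may assume
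\begin{equation}\label{eq:L}
\R(\D_n)\to L\le\R(\D).
\end{equation}

\paragraph{Certified Signals.}
We attach to each signal a certificate of optimality that survives weak limits. A \emph{record} is a pair $(w,\gamma)$. Here $w\ge0$, and $\gamma$ is a distribution of $(t,q,x,p)\in\T\times[0,1]^2\times[0,\infty)$ in which $q$ is uniform. The support $\Gamma$ of $\gamma$ must satisfy the following.
\begin{enumerate}
\item[(a)] For any two points $(t,q,x,p)$ and $(t',q',x',p')$, we have $v_tx-p\ge v_tx'-p'$, and $q<q'$ implies $t'\preceq t$.
\item[(b)] Every point satisfies the constraints of the IR model and has $(t,x,p)\in F$.
\item[(c)] Under ex-post IR, $\min\{c_t,qv_t\}\le w$ on $\Gamma$. Under interim IR, either $c_t\le w$ on all of $\Gamma$, or $qv_t\le w$ on all of $\Gamma$.
\end{enumerate}
The records form a closed set in the weak topology. Indeed, each point in the support of a weak limit is a limit of points of the approximating supports, and (a)--(c) pass to such limits. For the alternative in (c), take a subsequence.

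Each of our finite signals, with its recommended auction, gives a record in which $w$ is its revenue. For $\theta_C$, take $w=z_1$ and assign $t_i$ to the interval $q\in(z_1/z_{i+1},\,z_1/z_i]$. For the signals $\delta_t$ of Theorem~\ref{thm:interim}, take $w=b_t$.

\begin{lemma}\label{lem:record}
If $\theta$ is the type marginal of a record $(w,\gamma)$, then $\R(\theta)\le w$.
\end{lemma}

\begin{proof}
Let $(X,P)$ be any auction for $\theta$. Since $P_t\le c_t$, the first interim alternative in (c) is immediate. Otherwise, every point of $\Gamma$ whose type is in the domain of the auction has $P_t\le wX_t$ or $v_t\le w/q$. In particular, $P_t\le w/q$.

Fix $N\ge2$. For $j=2,\dots,N$, choose such a point with $q\in(\frac{j-1}N,\frac jN)$ whose type $t_j$ pays at least the conditional mean of $P$ on this interval. By (a), $t_l\preceq t_j$ for $l>j$. Define
\[
z_j=\frac{wN}{j-1},\qquad M_j=\max_{l\ge j}X_{t_l},\qquad A_j=\sum_{l\ge j}z_l(M_l-M_{l+1}),
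\]
with $M_{N+1}=A_{N+1}=0$.

We show $P_{t_j}\le A_j$ by downward induction. If $P_{t_j}\le wX_{t_j}$, this follows from $A_j\ge wM_j$. Otherwise $v_{t_j}\le z_j$. Apply (IC) toward a type $t_l$ with $l>j$ that attains $M_{j+1}$, or apply IR if $j=N$. Since $A_l\le A_{j+1}$, this gives
\[
P_{t_j}\le A_{j+1}+v_{t_j}(X_{t_j}-M_{j+1})\le A_{j+1}+z_j(M_j-M_{j+1})=A_j .
\]
Consequently,
\[
\E_\gamma\big[P_t\mathbf 1_{q>1/N}\big]\le\frac1N\sum_{j=2}^NA_j=\sum_{l=2}^N\frac{l-1}N\,z_l(M_l-M_{l+1})=wM_2\le w .
\]
Now let $N\to\infty$.
\end{proof}

\paragraph{Taking the Limit.}
Let $\tau_n$ be the distribution over records given by our scheme for $\D_n$, and let $\bar\gamma_n=\int\gamma\,d\tau_n$. The measures $\bar\gamma_n$ are tight, because their type marginals are $\D_n$ and $p\le v$. Also, $\E_{\tau_n}[w]=\R(\D_n)$ is bounded. By Markov's inequality and Prokhorov's theorem, the $\tau_n$ are tight.

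Along a subsequence they converge to a distribution $\tau$ over records. Then $\bar\gamma_n\to\bar\gamma=\int\gamma\,d\tau$, and $\bar\gamma$ has type marginal $\D$. Uniform integrability of $p$ and lower semicontinuity for $w$ give
\begin{equation}\label{eq:limit}
\E_\tau\E_\gamma[p]=L,\qquad \E_\tau[w]\le L .
\end{equation}

Define $\Theta$ by drawing a record from $\tau$. The signal is its type marginal $\theta$, and the recommendation is $t\mapsto\E_\gamma[(x,p)\mid t]$. A disintegration of the joint law of the record and $(t,q,x,p)$ makes this jointly measurable. Averaging (a) and (b) shows that the recommendation is an auction for $\theta$ with outcomes in $F$.

By Lemma~\ref{lem:record}, $\E_\gamma[p]\le\R(\theta)\le w$. By~\eqref{eq:limit}, equality holds almost surely, so the recommendations are optimal. Finally, \eqref{eq:L} gives $\R(\D)\le\R(\Theta)=L\le\R(\D)$.

When $F=\{x=1\}$, condition (a) makes $p$ constant on $\Gamma$, so the auction is a posted price. This completes the proofs of Theorem~\ref{thm:main}, Corollary~\ref{cor:triangle} and Theorem~\ref{thm:interim}. \qed

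\section{Proof of Proposition~\ref{prop:unverified}}\label{app:unverified}

Let $\hat t=(v_t,c_t,d_t)$, and let $\hat\D$ be the law of $\hat t$. Write $\R_u$ for the optimal revenue in the model of the proposition. We show that $\R_u(\D)=\R(\hat\D)$ for every prior. The proposition then follows by applying Theorem~\ref{thm:main} to $\hat\D$ and letting the signal depend on $t$ only through $\hat t$.

\paragraph{Upper Bound.}
A truthful type $s$ never pays more than $c_s$. So $t$ can report $s$ whenever $\hat s\preceq\hat t$. Averaging any mechanism over $b$ given $\hat t$ therefore yields an ex-post IR auction for $\hat\D$ with the same revenue.

\paragraph{Lower Bound.}
The revenue $\R(\hat\D)$ is attained or approached by the menus of Lemma~\ref{lem:converse}, built on finite sets of types with $b_s=c_s$. For general priors this is because $L=\R(\hat\D)$ in Appendix~\ref{app:general}. We implement such a menu without verifying budgets.

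For option $s$, deliver $d_s$ with probability $y_s$. Upon delivery, charge $c_s$ with probability $\pi_s/(c_sy_s)\in(0,1]$, and otherwise charge nothing. Assign to $t$ the option chosen by $\hat t$. That option is null or has $c_s\le c_t$, so ex-post IR and the budget are respected.

Type $t$ can afford and use option $s$ only if $c_s\le b_t$ and $d_s\le d_t$. If such an option is not open to $\hat t$, then $c_t=v_t<c_s$. Let $(t_1,\dots,t_m=s)$ be the rising chain attaining $y_s$, and let $j$ be the number of its labels that are at most $v_t$. Then
\[
v_ty_s-\pi_s=\sum_{i=1}^m\Big(\frac{v_t}{z_i}-1\Big)\Delta_i\le\sum_{i\le j}\Big(\frac{v_t}{z_i}-1\Big)\Delta_i .
\]
The right side is zero if $j=0$. Otherwise it is at most $v_ty_{t_j}-\pi_{t_j}$. The option of $t_j$ is open to $\hat t$, because $c_{t_j}\le z_j\le v_t=c_t$ and $d_{t_j}\le d_s\le d_t$. So no report is better for $t$ than the truth, and the mechanism earns the same revenue as the menu. \qed

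\end{document}
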